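\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Pt}{\widetilde{\mathcal{P}}}

\begin{document}
\title[Submartingales, $\sigma$-finite measures and last passage times]{On the submartingales which are represented by a $\sigma$-finite measure and a last passage time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
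Madan, Roynette and Yor asked for which submartingales $X$ there exist a $\sigma$-finite measure $\Q$ and the end $g$ of an optional set such that, for all $t\geq0$ and $\Lambda\in\F_t$,
$$\Q[\Lambda,\,g\leq t]=\E[\one_\Lambda X_t].$$
Najnudel and Nikeghbali proved that the class $(\Sigma)$ is sufficient, on spaces satisfying a condition of Parthasarathy type. On the same spaces, we give a necessary and sufficient condition and we describe all the pairs $(\Q,g)$. The condition is that, where $X_-$ is positive, the drift of $X$ belongs at almost every instant to the range of a measure built from the jumps of the filtration. Thus the continuous solutions on the Wiener space are exactly the submartingales of class $(\Sigma)$, whereas in the filtration of a non-Gaussian stable process every nonnegative submartingale with absolutely continuous drift is a solution. For a given optional set, we obtain a criterion which needs no condition of Parthasarathy type. Finally, every nonnegative c\`adl\`ag submartingale becomes a solution on an extension of the space, and it satisfies the identity on the Wiener space itself if $g$ may be an arbitrary random time.
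\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a continuous nonnegative local martingale which tends to zero at infinity, and let $g$ be its last passage time at the level $1$. Madan, Roynette and Yor \cite{MRY} observed that the payoff of a put option on $M$ is a conditional probability:
$$(1-M_t)^+=\PP[g\leq t\mid\F_t].$$
This formula led to the following question.

\medskip\noindent
\textbf{Problem (\cite{BY}, \cite{MRY}):} describe the submartingales $X$ for which there exist a $\sigma$-finite measure $\Q$ and the end $g$ of an optional set such that
\begin{equation}\label{master}
\Q[\Lambda,\,g\leq t]=\E[\one_\Lambda X_t]\qquad(t\geq0,\ \Lambda\in\F_t).
\end{equation}

\smallskip
Identity \eqref{master} forces $X$ to be nonnegative and $\E[X_t]=\Q[g\leq t]$ to be right-continuous. We therefore consider nonnegative c\`adl\`ag submartingales, and we write $X=N+A$ for the Doob--Meyer decomposition, $A$ being predictable and increasing, with $A_0=0$. The known answers revolve around the following class, due to Yor.

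\begin{definition}
The submartingale $X$ is of class $(\Sigma)$ if $A$ is continuous and $dA$ is carried by the zeros of $X$.
\end{definition}

When $X$ is of class $(\Sigma)$ and of class $(D)$, one can take $\Q=X_\infty\cdot\PP$ and for $g$ the last zero of $X$. This is due to Az\'ema, Meyer and Yor \cite{AMY} and to Cheridito, Nikeghbali and Platen \cite{CNP}. The main theorem of Najnudel and Nikeghbali \cite{NN1} drops the class $(D)$, provided that the filtered space satisfies a condition of Parthasarathy type, called (P). The measure $\Q$ may then be infinite and singular with respect to $\PP$. The same authors gave a shorter proof and a discrete-time version in \cite{NN3}. Later, Li \cite{Li} and Eyi Obiang, Mbenangoye and Moutsinga \cite{EMM} enlarged the class $(\Sigma)$ by allowing jumps in the finite variation part. They work under the usual conditions and recover the process from its terminal value.

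These theorems give sufficient conditions for \eqref{master}, and a simple example shows that a complete answer must take a different form. In the filtration of a Poisson process of rate $1$, the deterministic submartingale $X_t=e^t$ is a solution, $g$ being the time of the last jump, although $X$ has no zeros. On the Wiener space, the same process is not a solution. Hence the answer depends on the filtration.

The purpose of this paper is to solve the Problem on all the spaces considered in \cite{NN1}. Suppose that the jumps of the filtration occur with intensity $k_s(dx)\,dC_s$, and let $\widehat X_s(x)$ be the value which $X$ takes at time $s$ if a jump of type $x$ occurs. We prove that $X$ is a solution if and only if
$$\one_{X_{s-}>0}\,dA_s=a_s\,dC_s,\qquad a_s\in\Big\{\int_G\widehat X_s(x)\,k_s(dx)\ :\ G\text{ a Borel set}\Big\}\quad\text{almost everywhere}.$$
The theorem of \cite{NN1} falls under the case $a=0$. We also determine the exact hypothesis on the space under which this criterion is valid. On the remaining spaces the criterion is still necessary, and we obtain a necessary and sufficient condition for each given optional set.

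Several of our tools are borrowed. The construction of $\Q$ by patching together finite measures comes from \cite{NN3}. Condition \eqref{rel} below is a finite-horizon form of the notion of relative martingale of \cite{AMY}. For processes of class $(D)$, Proposition \ref{DM} is close to that work and to \cite{Li}, where processes may leave zero by a right jump. Section \ref{sec:all} uses the multiplicative systems of Az\'ema \cite{Az} and Meyer \cite{Me}. For bounded submartingales, random times with a prescribed conditional law have been constructed on extended spaces by Jeanblanc and Song \cite{JeS} and by Li and Rutkowski \cite{LR}. To our knowledge, the pointwise criterion is new, as are the two theorems of Section \ref{sec:all} in their $\sigma$-finite form.

The plan is the following:
\begin{itemize}
\item in Section \ref{sec:main}, we fix our assumptions, we decide when a given optional set yields a measure $\Q$ (Theorem \ref{stop}), and we prove the main result (Theorem \ref{main});
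\item in Section \ref{sec:all}, we show that no restriction on $X$ remains if the space may be extended, or if $g$ may be any random time and the filtration is rich enough;
\item in Section \ref{sec:ex}, we make the criterion explicit in Brownian, L\'evy and discrete filtrations.
\end{itemize}

\section{Description of the solutions}\label{sec:main}

\subsection{Two properties of the filtration}
We work on a space $(\Omega,\F,(\F_t)_{t\geq0},\PP)$ such that $\F=\bigvee_t\F_t$. A set is called \emph{negligible} if it is contained in a countable union of $\PP$-null sets of $\bigcup_t\F_t$. We assume the \emph{natural conditions} of \cite{Bi}, \cite{NN2}: the filtration is right-continuous and $\F_0$ contains the negligible sets. The usual conditions then hold on each bounded time interval, so that the general theory of processes \cite{DM}, \cite{JS} is available. Relations between processes or random sets are understood outside a negligible set, and martingales are c\`adl\`ag.

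Adding the negligible sets does not affect the Problem. Indeed, one may replace $\Q$ by its restriction to $\{g<\infty\}$. If $\Lambda\in\F_t$ is $\PP$-null, \eqref{master} then gives $\Q[\Lambda,g\leq u]=0$ for all $u\geq t$, whence $\Q[\Lambda]=0$.

\begin{definition}
The space has the \emph{extension property} if, for every nonnegative martingale $M$, there exists a measure on $\F$ whose restriction to each $\F_t$ is $M_t\cdot\PP$.
\end{definition}

The natural augmentation of a space satisfying the condition (P) of \cite{NN1} is said to satisfy (NP). Examples are the canonical spaces $\mathcal C(\R_+,\R^d)$ and $\mathcal D(\R_+,\R^d)$, augmented under any probability. We need only two facts about these spaces: they have the extension property (\cite{NN1}, \cite{NN2}), and each $L^1(\F_t)$ is separable, because (P) requires countably generated $\sigma$-algebras.

Random sets are subsets of $(0,\infty)\times\Omega$. Such a set is \emph{thin} if it is a countable union of graphs of stopping times. We denote by $\mathcal P$ the predictable $\sigma$-algebra and, given a Polish space $E$, we set $\Pt=\mathcal P\otimes\mathcal B(E)$.

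\begin{definition}\label{system}
A \emph{jump system} $(J,\xi,C,k)$ consists of a thin set $J$, an optional process $\xi$ with values in a Polish space $E$, a predictable increasing process $C$ with $\E[C_t]<\infty$ for all $t$, and a predictable kernel $k_s(\omega,dx)$ on $E$, such that:
\begin{itemize}
\item for every martingale $M$, there is a $\Pt$-measurable function $\delta$ with $\Delta M_s=\delta_s(\xi_s)\one_{s\in J}$;
\item there is a $\Pt$-measurable function $V>0$ such that $\int V_s(x)\,k_s(dx)<\infty$ identically;
\item for every $\Pt$-measurable function $\Phi\geq0$,
\begin{equation}\label{comp}
\E\Big[\sum_{s\in J}\Phi_s(\xi_s)\Big]=\E\Big[\int_0^\infty dC_s\int_E\Phi_s(x)\,k_s(dx)\Big].
\end{equation}
\end{itemize}
\end{definition}

Such descriptions of the jumps are classical (see for instance \cite{Le}). We prove what we need.

\begin{lemma}\label{exist}
\begin{enumerate}
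\item If each $L^1(\F_t)$ is separable, in particular under (NP), there exists a jump system.
\item Given a jump system and an optional process $U$, there is a $\Pt$-measurable function $\widehat U$ such that $U_s=\widehat U_s(\xi_s)$ for $s\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose events $\Lambda_n\in\bigcup_t\F_t$ such that, for each integer $j$, the indicators of those which belong to $\F_j$ span a dense subspace of $L^1(\F_j)$. Set $\xi^n_t=\PP[\Lambda_n\mid\F_t]$, $\xi=(\xi^n)_{n\geq1}$, $E=\R^{\mathbb N}$ and $J=\{\xi\neq\xi_-\}$. Let $M$ be a martingale. By Doob's inequality, there are finite linear combinations $\ell_i$ of the coordinates such that $\ell_i(\xi)\to M$ uniformly on $[0,j]$, almost surely. On this interval, $\Delta M_s=\lim_i\ell_i(\xi_s-\xi_{s-})$, which gives the first property.

Let $\mu$ be the random measure which counts the points $(s,\xi_s)$, $s\in J$, and let $T_{n,i,l}$ be the time of the $l$-th jump of $\xi^n$ of size larger than $1/i$. The set
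$$\{(s,\omega,x):\ s\leq T_{n,i,l},\ |x_n-\xi^n_{s-}|>1/i\}\in\Pt$$
has $\mu$-mass at most $l$. These sets cover the complement of $\{x=\xi_{s-}\}$, and $\mu$ does not charge the latter set. Hence $\mu$ is $\Pt$-$\sigma$-finite. By \cite[Theorem II.1.8]{JS}, it has a compensator $dC_s\,k_s(dx)$, with $C$ integrable, satisfying \eqref{comp}. Finally, choose $V>0$ for which \eqref{comp} is finite, and replace $k$ by $0$ on the $\PP\otimes dC$-null predictable set where $\int V\,dk=\infty$.

(2) The assertion holds for predictable processes, and for martingales since $M=M_-+\Delta M$. For a stopping time $T$, the process $\one_{T\leq t}$ is the sum of a martingale and a predictable process. These indicators generate the optional $\sigma$-algebra, and we conclude by the monotone class theorem.
\end{proof}

\subsection{An optional stopping criterion}
From now on, $X=N+A$ is a nonnegative c\`adl\`ag submartingale. Recall that for each $t$, the variables $X_T$, where $T$ is a stopping time bounded by $t$, are uniformly integrable.

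Let $H$ be an optional set. Its closure in $(0,\infty)$ is optional and has the same end, so we always take $H$ closed. We set
$$g=\sup H\quad(\sup\emptyset=0),\qquad d_t=\inf\{s>t:\ s\in H\},\qquad M^t_u=X_u\one_{u<d_t}\quad(u\geq t).$$
Each $d_t$ is a stopping time, and for $t\leq u$,
\begin{equation}\label{split}
\{g\leq t\}=\{u<d_t\}\cap\{g\leq u\}.
\end{equation}

\begin{definition}
The pair $(\Q,H)$ is a \emph{representation} of $X$ if $\Q$ is a measure on $\F$ which satisfies $\Q[g=\infty]=0$ and \eqref{master}.
\end{definition}

Such a measure is $\sigma$-finite, since $\Q[g\leq n]=\E[X_n]$. A central role is played by the condition
\begin{equation}\label{rel}
X_t=\E[X_u\one_{u<d_t}\mid\F_t]\qquad\text{for all }0\leq t\leq u.
\end{equation}
On $\{u<d_t\}$ one has $d_u=d_t$, so that $M^t_v=\one_{u<d_t}M^u_v$ for $t\leq u\leq v$. Therefore \eqref{rel} holds if and only if each $(M^t_u)_{u\geq t}$ is a martingale with initial value $X_t$.

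The next theorem does not assume the extension property.

\begin{theorem}\label{stop}
For a closed optional set $H$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] there exists a measure $\Q$ such that $(\Q,H)$ is a representation of $X$;
\item[(b)] for all $t\geq0$ and all stopping times $T$ such that $t\leq T(\omega)<\infty$ for every $\omega\in\Omega$,
$$X_t=\E[X_T\one_{T<d_t}\mid\F_t];$$
\item[(c)] condition \eqref{rel} holds, and for each $t$ there is a measure $\Q^t$ on $\F$ which has density $M^t_u$ on $\F_u$ for all $u\geq t$.
\end{enumerate}
In this case $\Q$ is unique, its restriction to $\{g\leq t\}$ is $\Q^t$, and for every stopping time $T$ and every $\Lambda\in\F_T$,
\begin{equation}\label{doob}
\Q[\Lambda,\,g\leq T<\infty]=\E[\one_\Lambda X_T\one_{T<\infty}].
\end{equation}
\end{theorem}

\begin{proof}
Assume (a). If $T$ takes finitely many finite values, \eqref{doob} follows from \eqref{master} by summation. If $T$ is bounded, we approximate it from above by such stopping times $T_n$. The sets $\{g\leq T_n\}$ have finite measure and decrease to $\{g\leq T\}$, and $X_{T_n}\to X_T$ in $L^1$, so \eqref{doob} holds for $T$. In general, we apply this to $T\wedge n$ and $\Lambda\cap\{T\leq n\}$, and we let $n\to\infty$.

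If now $t\leq T<\infty$ everywhere and $\Lambda\in\F_T$, then \eqref{split} and \eqref{doob} give
$$\Q[\Lambda,\,g\leq t]=\Q[\Lambda,\,T<d_t,\,g\leq T]=\E[\one_\Lambda X_T\one_{T<d_t}].$$
Taking $\Lambda\in\F_t$, we obtain (b). Taking $T$ constant, we see that the restriction of $\Q$ to $\{g\leq t\}$ has density $M^t_u$ on $\F_u$. This determines the restriction on $\F$, and proves uniqueness.

Assume (b). Constant times give \eqref{rel}. Hence $q(\Lambda)=\E[\one_\Lambda M^t_u]$, for $\Lambda\in\F_u$ and $u\geq t$, defines a finitely additive function on the algebra $\bigcup_u\F_u$. We check its countable additivity by a classical device. Let $\Omega=\Lambda_0\supset\Lambda_1\supset\cdots$ be sets of this algebra with empty intersection. Choose $t\leq u_1<u_2<\cdots$, tending to infinity, with $\Lambda_n\in\F_{u_n}$, and put $T=u_n$ on $\Lambda_{n-1}\setminus\Lambda_n$. This stopping time is finite everywhere, so
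$$q(\Omega)=\E[X_t]=\E[M^t_T]=\sum_{n\geq1}q(\Lambda_{n-1}\setminus\Lambda_n)=q(\Omega)-\lim_n q(\Lambda_n).$$
Thus $q(\Lambda_n)\to0$, and Carath\'eodory's theorem gives (c).

Assume (c). We argue as in \cite{NN3}. Since $\Q^t[d_t\leq u]=0$ for all $u\geq t$, we have $g\leq t$, $\Q^t$-almost everywhere. For $s\leq t\leq u$ and $\Lambda\in\F_u$, \eqref{split} and the inequality $d_s\leq d_t$ give
$$\Q^t[\Lambda,\,g\leq s]=\Q^t[\Lambda,\,u<d_s]=\E[\one_\Lambda X_u\one_{u<d_s}]=\Q^s[\Lambda].$$
Hence $\Q^s$ is the restriction of $\Q^t$ to $\{g\leq s\}$. The increasing limit $\Q$ of the measures $\Q^t$ is carried by $\{g<\infty\}$, and $\Q[\Lambda,g\leq t]=\Q^t[\Lambda]=\E[\one_\Lambda X_t]$ for $\Lambda\in\F_t$.
\end{proof}

\subsection{The main theorem}
We introduce
$$Z=\{s>0:\ X_{s-}X_s=0\},\qquad B_t=\int_{(0,t]}\one_{X_{s-}>0}\,dA_s .$$
The set $Z$ is optional, and it is closed because $X$ is c\`adl\`ag. A thin set $K$, disjoint from $Z$, is called \emph{admissible} if the process
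$$L^K_t=\sum_{s\in K,\ s\leq t}X_s$$
is integrable for all $t$ and $L^K-B$ is a martingale. Equivalently, for every predictable set $\Gamma$,
\begin{equation}\label{adm}
\E\Big[\sum_{s\in K}X_s\one_\Gamma(s)\Big]=\E\Big[\int\one_\Gamma\,dB\Big].
\end{equation}
An accumulation point of $K$ in $(0,\infty)\setminus Z$ would make $L^K$ infinite. Hence $K\cup Z$ is closed if $K$ is admissible.

Given a jump system, let $\widehat X\geq0$ be associated with $X$ by Lemma \ref{exist}, and set
$$\kappa_s(dx)=\widehat X_s(x)\,k_s(dx).$$
By \eqref{comp}, this $\sigma$-finite measure does not depend on the choice of $\widehat X$, for $\PP\otimes dC$-almost all $(s,\omega)$. Its \emph{range} is the set $\{\kappa_s(G):\ G\in\mathcal B(E)\}$.

\begin{theorem}\label{main}
Let $X$ be a nonnegative c\`adl\`ag submartingale, defined on a space with the extension property. The following assertions are equivalent:
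\begin{enumerate}
\item[(i)] $X$ has a representation;
\item[(ii)] there exists an admissible set.
\end{enumerate}
For any jump system $(J,\xi,C,k)$, and one always exists under (NP), they are also equivalent to:
\begin{enumerate}
\item[(iii)] $dB=a\,dC$ for a predictable process $a$ such that $a_s$ belongs to the range of $\kappa_s$, for $\PP\otimes dC$-almost all $(s,\omega)$.
\end{enumerate}
Each admissible set $K$ gives a unique representation with $H=K\cup Z$. Every representation is of this form, up to a change of $g$ on a $\Q$-null set. The admissible sets are the sets
\begin{equation}\label{allK}
K=\{s\in J:\ \xi_s\in G_s\}\setminus Z,
\end{equation}
where $G\in\Pt$ has sections satisfying $\kappa_s(G_s)=a_s$, $\PP\otimes dC$-almost everywhere.
\end{theorem}

We first translate \eqref{rel} into a property of the increasing process.

\begin{proposition}\label{DM}
Let $H$ be a closed optional set.
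\begin{enumerate}
\item If $H$ satisfies \eqref{rel}, the martingales $M^t$ do not change when $H$ is replaced by $H\cup Z$. In particular, $H\cup Z$ satisfies \eqref{rel}.
\item If $H\supset Z$, then \eqref{rel} holds if and only if $K=H\setminus Z$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z=\inf\{s>t:s\in Z\}$. If $z=t$, then $M^t_t=0$ by right-continuity. If $t<z<\infty$, then $M^t_z=0$ or $M^t_{z-}=0$. In both cases the nonnegative martingale $M^t$ vanishes on $[z,\infty)$. Hence $M^t_u=X_u\one_{u<d_t\wedge z}$.

(2) For $u\geq t$, we have
$$M^t_u=X_t\one_{t<d_t}+(N_{u\wedge d_t}-N_t)+(A_{u\wedge d_t}-A_t)-X_{d_t}\one_{t<d_t\leq u}.$$
Let $I_t$ be the predictable set $\{s:\ t<s\leq d_t\}$. Its only possible point in $H$ is $d_t$. Therefore $M^t$ is a martingale if and only if
\begin{equation}\label{onI}
\E\Big[\sum_{s\in H}X_s\one_\Gamma(s)\Big]=\E\Big[\int\one_\Gamma\,dA\Big]
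\end{equation}
for all predictable sets $\Gamma\subset I_t$.

Since $H\supset Z$, the predictable set $I_t\cap\{X_-=0\}$ is contained in the graph of $d_t$. It is thus the graph of a predictable stopping time $S$. On $\{S<\infty\}$, we have $S\in H$ and
$$\E[X_S\mid\F_{S-}]=X_{S-}+\Delta A_S=\Delta A_S.$$
So \eqref{onI} always holds for $\Gamma\subset I_t\cap\{X_-=0\}$, and in this case both sides of \eqref{adm} vanish. For $\Gamma\subset I_t\cap\{X_->0\}$, the identities \eqref{onI} and \eqref{adm} coincide. Consequently, \eqref{rel} is equivalent to the following two properties, for every $t\geq0$:
\begin{enumerate}
\item[($\alpha$)] $X_t=0$ almost surely on $\{d_t=t\}$;
\item[($\beta$)] \eqref{adm} holds for all predictable sets $\Gamma\subset I_t$.
\end{enumerate}

If $K$ is admissible, ($\beta$) is clear. On $\{d_t=t,\ X_t>0\}$, there are infinitely many points of $K$ in $(t,t+1]$ at which $X\geq X_t/2$, so $L^K_{t+1}=\infty$. This proves ($\alpha$).

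Conversely, assume ($\alpha$) and ($\beta$), and let $I$ be the union of the sets $I_r$, for rational $r\geq0$. The set $K\cap I$ is thin. By countable additivity, \eqref{adm} holds for all predictable $\Gamma\subset I$, and in particular
$$\E\Big[\sum_{s\in K\cap I,\ s\leq n}X_s\Big]\leq\E[B_n]<\infty .$$
Fix $\omega$ such that these sums are finite for all $n$, and such that $X_r=0$ for all rational $r$ with $d_r=r$. Suppose that $X_{s-}>0$ for some $s\notin I$. There are $\varepsilon,b>0$ such that $X\geq b$ on $[s-\varepsilon,s)$. For each rational $r\in(s-\varepsilon,s)$, we have $d_r>r$ because $X_r>0$, and $d_r<s$ because $s\notin I_r$. Thus $d_r\in K\cap I$ and $X_{d_r}\geq b$. As $r\uparrow s$, we get infinitely many such points, which is a contradiction.

We have shown that $\{X_->0\}\subset I$. Hence $K\subset I$, the measure $dB$ is carried by $I$, and \eqref{adm} holds for all predictable sets.
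\end{proof}

We shall use the measurable selection theorem in the following form \cite{Au}. Consider a $\sigma$-finite measure space, a Polish space, and a measurable subset of their product, almost all of whose sections are nonempty. Then there is a measurable map from the first space to the second whose value belongs to the section at almost every point.

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is admissible, $H=K\cup Z$ satisfies \eqref{rel} by Proposition \ref{DM}. The extension property gives assertion (c) of Theorem \ref{stop}, and hence a unique representation $(\Q,H)$.

Conversely, let $(\Q,H)$ be a representation. By Theorem \ref{stop} and Proposition \ref{DM}, the set $H\setminus Z$ is admissible, and $H\cup Z$ satisfies (c) with the same measures $\Q^t$. Thus $(\Q,H\cup Z)$ is a representation. If $g'$ is the end of $H\cup Z$, then $g'\geq g$ and $\Q[g'\leq t]=\Q[g\leq t]<\infty$ for all $t$, so $g'=g$, $\Q$-almost everywhere. This proves the equivalence of (i) and (ii), and the description of the representations.

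Now fix a jump system, and let $K$ be admissible. The martingales $N$ and $L^K-B$ do not jump outside $J$. At a point $s\in K\setminus J$, we would then have
$$X_s=\Delta L^K_s=\Delta B_s=\Delta A_s=X_s-X_{s-},$$
which is impossible since $X_{s-}>0$. Hence $K\subset J$, and by Lemma \ref{exist} there is $G\in\Pt$ such that $K=\{s\in J:\xi_s\in G_s\}$. By \eqref{comp}, the compensator of $L^K$ is $\int_0^\cdot\kappa_s(G_s)\,dC_s$. It is also $B$, so (iii) holds with $a_s=\kappa_s(G_s)$, and $K$ has the form \eqref{allK}.

Suppose next that $dB=a\,dC$, that $G\in\Pt$ satisfies $\kappa_s(G_s)=a_s$ almost everywhere, and that $K$ is given by \eqref{allK}. For a predictable set $\Gamma$, we apply \eqref{comp} to $\Phi_s(x)=\one_\Gamma(s)\one_{X_{s-}>0}\widehat X_s(x)\one_{G_s}(x)$ and obtain
$$\E\Big[\sum_{s\in K}X_s\one_\Gamma(s)\Big]=\E\Big[\int\one_\Gamma(s)\one_{X_{s-}>0}\,a_s\,dC_s\Big]=\E\Big[\int\one_\Gamma\,dB\Big].$$
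So $K$ is admissible.

It remains to prove that such a set $G$ exists under (iii). Let $(E_j)_{j\in\mathbb N}$ be a countable algebra which generates $\mathcal B(E)$. For $\sigma\in\mathbb N^{\mathbb N}$, set
$$E(\sigma)=\liminf_{n\to\infty}E_{\sigma(n)} .$$
The set $\{(\sigma,x):x\in E(\sigma)\}$ is Borel. For any $\sigma$-finite measure on $E$, each Borel set is almost everywhere equal to some $E(\sigma)$. To see this, pass to an equivalent finite measure, approximate the set within $2^{-n}$ by $E_{\sigma(n)}$, and use the Borel--Cantelli lemma. Now consider
$$\{(s,\omega,\sigma):\ \kappa_s(\omega,E(\sigma))=a_s(\omega)\}.$$
This set belongs to $\mathcal P\otimes\mathcal B(\mathbb N^{\mathbb N})$, by Fubini's theorem for kernels, which applies thanks to the function $V$ of Definition \ref{system}. By (iii), its section at $(s,\omega)$ is nonempty $\PP\otimes dC$-almost everywhere. The selection theorem gives a predictable process $(\sigma_s)$ such that $\kappa_s(E(\sigma_s))=a_s$ almost everywhere, and we take $G_s=E(\sigma_s)$.
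\end{proof}

\begin{remark}\label{sharp}
The extension property was used only to deduce (i) from (ii). It is not needed if $X$ is of class $(D)$, since one can then take $\Q^t=M^t_\infty\cdot\PP$. On an arbitrary space, $X$ has a representation if and only if $K\cup Z$ satisfies assertion (b) of Theorem \ref{stop} for some admissible set $K$.

The hypothesis of Theorem \ref{main} is optimal: if (ii) implies (i) for all $X$, the space has the extension property. Indeed, for a nonnegative martingale $X$, the empty set is admissible. In any representation of $X$, the quantity $\Q[g\leq t]$ is constant, so $g=0$ almost everywhere and $\Q$ has density $X_t$ on each $\F_t$.
\end{remark}

\section{The case of an arbitrary nonnegative submartingale}\label{sec:all}

The obstruction in Theorem \ref{main} is that the filtration may not have enough jumps. We remove it in two ways.

\subsection{A multiplicative system}
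Let $A^c$ be the continuous part of $A$. For $t\leq u$, we define
$$\eta_{t,u}=\int_t^u\one_{X_{s-}>0}\,\frac{dA^c_s}{X_{s-}}+\sum_{t<s\leq u}\one_{X_{s-}>0}\log\Big(1+\frac{\Delta A_s}{X_{s-}}\Big),\qquad c_{t,u}=\one_{Z\cap(t,u]=\emptyset}\,e^{-\eta_{t,u}} .$$
The variable $c_{t,u}\in[0,1]$ is $\F_u$-measurable and increasing in $t$, and $c_{t,u}c_{u,v}=c_{t,v}$. The following lemma is a form of the multiplicative representation of \cite{Az}, \cite{Me}.

\begin{lemma}\label{mult}
For $t\leq u$, one has $\E[c_{t,u}X_u\mid\F_t]=X_t$. Hence $(c_{t,u}X_u)_{u\geq t}$ is a martingale.
\end{lemma}

\begin{proof}
Let $T_n=\inf\{s\geq t:X_s\leq1/n\}$ and $\theta_u=\exp(-\eta_{t,u\wedge T_n})$. On $(t,T_n]$, we have $X_-\geq1/n$ and $d\theta_s=-\theta_s\,dA_s/X_{s-}$. Since $\theta$ is predictable, integration by parts gives, on this interval,
$$d(\theta X)=\theta\,dX+X_-\,d\theta=\theta\,dN .$$
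The local martingale $(\theta_uX_{u\wedge T_n})_{u\geq t}$ is dominated by $X_{u\wedge T_n}$, so it is a martingale.

Let $n\to\infty$. If $X_t>0$ and $Z\cap(t,u]=\emptyset$, then $T_n>u$ for large $n$. Otherwise $T_n\leq u$ for all $n$, and $X_{u\wedge T_n}\leq1/n$. By uniform integrability,
$$\E[c_{t,u}X_u\one_{X_t>0}\mid\F_t]=X_t .$$
Finally, for $t<t'<u$ we have $c_{t,u}\leq c_{t',u}\one_{X_{t'}>0}$. The last identity at time $t'$ gives
$$\E[c_{t,u}X_u\one_{X_t=0}]\leq\E[X_{t'}\one_{X_t=0}],$$
and the right-hand side tends to $0$ as $t'\downarrow t$.
\end{proof}

\subsection{Representation on an extension of the space}

\begin{theorem}\label{ext}
Let $X$ be a nonnegative c\`adl\`ag submartingale, defined on a space with the extension property. There are a probability space $(\Omega',\F',\PP')$ and a filtration $(\widehat\F_t)$ on $\Omega\times\Omega'$, containing $(\F_t)$ and satisfying the natural conditions under $\widehat\PP=\PP\otimes\PP'$, such that:
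\begin{itemize}
\item every $(\F_t)$-martingale is an $(\widehat\F_t)$-martingale;
\item $X$ has a representation with respect to $(\widehat\F_t)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use a Cox construction. Let $\Omega'$ be the space of locally finite subsets $\Pi$ of $[0,\infty)^2$, and let $\PP'$ be the Poisson law with Lebesgue intensity. For $v>0$, set $\tau_v=\inf\{s:A_s\geq v\}$, and define
$$R_{t,u}=\Big\{(v,y):\ A_t<v\leq A_u,\ \ X_{\tau_v-}>0,\ \ 0\leq y\leq\frac1{X_{\tau_v-}+v-A_{\tau_v-}}\Big\},$$
with $R_{t,\infty}=\bigcup_uR_{t,u}$. The region $R_{t,u}$ depends on $\omega$ in an $\F_u$-measurable way. Its area is $\eta_{t,u}$, each jump interval of $A$ contributing one logarithmic term. We put
$$H=Z\cup\{\tau_v:\ (v,y)\in\Pi\cap R_{0,\infty}\}.$$
Near a point outside $Z$, the process $X_-$ is bounded below, so only finitely many points of $\Pi$ contribute. Hence $H$ is closed. For $t<u$, the event $\{u<d_t\}$ means that $Z\cap(t,u]$ and $\Pi\cap R_{t,u}$ are both empty.

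Let $\G_t\subset\F_t\otimes\F'$ be generated by $\F_t$ and the events $\{H\cap(r,s]=\emptyset\}$, $r<s\leq t$. Let $(\widehat\F_t)$ be the natural augmentation of $(\G_t)$. The first assertion follows from the inclusion $\G_t\subset\F_t\otimes\F'$ and right-continuity. The set $H$ is optional, since it is the set of times $s$ at which the adapted c\`adl\`ag process $\sup(H\cap(0,s])$ equals $s$. We now check assertion (c) of Theorem \ref{stop}.

Let $t<u$ and $\Lambda\in\G_u$. The section $\Lambda_\omega$ depends only on $\Pi\cap R_{0,u}$. Define the $\F_u$-measurable variable
$$p(\omega)=\PP'[\Pi\setminus R_{t,u}\in\Lambda_\omega]=\PP'[\Pi\setminus R_{t,\infty}\in\Lambda_\omega].$$
The restrictions of $\Pi$ to disjoint regions are independent, so
\begin{equation}\label{cox}
\widehat\E[\one_\Lambda X_u\one_{u<d_t}]=\E[p\,c_{t,u}X_u].
\end{equation}
If $\Lambda\in\G_t$, then $p=\PP'[\Lambda_\omega]$ is $\F_t$-measurable, and by Lemma \ref{mult} the right-hand side is $\E[pX_t]=\widehat\E[\one_\Lambda X_t]$. Applying this at a time $t'\downarrow t$, we obtain the same identity for $\Lambda\in\G_{t+}$. This is \eqref{rel} for $u>t$, and the case $u=t$ follows by letting $u\downarrow t$.

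By the extension property, there is a measure $\mathcal M^t$ on $\F$ with density $c_{t,u}X_u$ on $\F_u$, for all $u\geq t$. Let $\Q^t$ be the image of $\mathcal M^t\otimes\PP'$ by the map $(\omega,\Pi)\mapsto(\omega,\Pi\setminus R_{t,\infty}(\omega))$. For $\Lambda\in\G_u$, we have $\Q^t[\Lambda]=\mathcal M^t[p]$, which is the quantity \eqref{cox}. So $\Q^t$ has density $M^t_u$ on $\G_u$ for all $u>t$. It does not charge negligible sets, and it therefore extends to $\bigvee_u\widehat\F_u$, with density $M^t_u$ on $\widehat\F_u$.
\end{proof}

\begin{remark}
Any nonnegative c\`adl\`ag submartingale can be realized on the Skorokhod space, which satisfies (NP). Hence it has the same law as a solution of the Problem.
\end{remark}

\subsection{Representation by an arbitrary random time}
We now keep the original space, and we no longer ask $g$ to be the end of an optional set.

\begin{theorem}\label{any}
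Assume the extension property. Assume also that for each integer $n\geq1$, there is an $\F_{n+1}$-measurable real variable $\zeta_n$ whose conditional law given $\F_n$ has no atoms. Then, for every nonnegative c\`adl\`ag submartingale $X$, there exist a random time $g$ and a $\sigma$-finite measure $\Q$ on $(\Omega,\F)$ which satisfy $\Q[g=\infty]=0$ and \eqref{master}.
\end{theorem}

\begin{proof}
The idea is to encode the value of $g$ in each late variable $\zeta_n$. Set $W_n=c_{n,n+1}X_{n+1}$, and let $\rho_n(dx)$ be a regular version of $\E[W_n\one_{\zeta_n\in dx}\mid\F_n]$. This measure has mass $X_n$ by Lemma \ref{mult}. It has no atoms, being absolutely continuous with respect to the conditional law of $\zeta_n$. Hence $U_n=\rho_n((-\infty,\zeta_n])$ satisfies
\begin{equation}\label{unif}
\E[W_n\one_{U_n\leq D}\mid\F_n]=D
\end{equation}
for every $\F_n$-measurable variable $D$ with $0\leq D\leq X_n$.

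For $t\geq0$, we define $D^t_n$ for integers $n>t$ by
$$D^t_n=c_{t,n}X_n\quad\text{if }n-1\leq t<n,\qquad D^t_{n+1}=W_n\one_{U_n\leq D^t_n}\quad\text{if }t<n.$$
Then $0\leq D^t_n\leq X_n$. By \eqref{unif} and Lemma \ref{mult}, $(D^t_n)_{n>t}$ is a martingale and $\E[D^t_n\mid\F_t]=X_t$. Moreover, $D^t_n$ is increasing in $t\in[0,n)$. This follows by induction on $n$, since $D^s_{n+1}\leq W_n\leq c_{t,n+1}X_{n+1}$ for $s<n\leq t<n+1$. The extension property gives measures $\Q^t$, increasing in $t$, with density $D^t_n$ on $\F_n$ for $n>t$. We put
$$g_n=n\wedge\inf\{r\in\mathbb Q\cap[0,n):\ U_n\leq D^r_n\},\qquad g=\limsup_{n\to\infty}g_n .$$

Let $s<t<n$. On $\F_{n+1}$, the measures $\Q^t$ and $\Q^t-\Q^s$ have densities
$$W_n\one_{U_n\leq D^t_n}\qquad\text{and}\qquad W_n\one_{D^s_n<U_n\leq D^t_n}.$$
So $g_n\leq t$ almost everywhere for the first measure, and $g_n\geq s$ almost everywhere for the second. The same inequalities follow for $g$. For $s<s'<t$, we deduce that
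$$(\Q^t-\Q^s)[g\leq s]=(\Q^{s'}-\Q^s)[g\leq s]\leq\E[X_{s'}]-\E[X_s],$$
which tends to $0$ as $s'\downarrow s$. Hence $\Q^s$ is the restriction of $\Q^t$ to $\{g\leq s\}$, and the increasing limit $\Q$ of the measures $\Q^t$ has the required properties.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

\subsection{The case of the class $(\Sigma)$}
The empty set is admissible if and only if $\int X_{s-}\,dA_s=0$. This condition defines the class called $(\Sigma^r)$ in \cite{EMM}, which contains $(\Sigma)$. Under the extension property, all these submartingales are represented with $g=\sup Z$.

If $X$ is of class $(\Sigma)$, we can also take for $H$ the closure of $\{X=0\}$. Indeed, $M^t_u=X_{u\wedge d_t}=N_{u\wedge d_t}+A_t$, so that \eqref{rel} holds, and Theorem \ref{stop} gives the main theorem of \cite{NN1}. It also shows that on an arbitrary space, the measure of \cite{NN1} exists if and only if $\E[X_{T\wedge d_t}\mid\F_t]=X_t$ for all $t$ and all everywhere finite stopping times $T\geq t$. By Remark \ref{sharp}, it exists for all $X$ of class $(\Sigma)$ if and only if the space has the extension property.

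\subsection{The case where all martingales are continuous}
There is then a jump system with $J=\emptyset$ and $C=0$, and Theorem \ref{main} gives a converse to the theorem of \cite{NN1}: \emph{under the extension property, $X$ has a representation if and only if $\int X_{s-}\,dA_s=0$, and the representation is unique up to a change of $g$ on a $\Q$-null set.} In particular, a continuous submartingale is a solution if and only if it is of class $(\Sigma)$.

For instance, let $Y$ be the canonical process on the Wiener space, and let $f\geq0$ be a convex function such that $f(Y_t)$ is integrable for all $t$. By the It\^o--Tanaka formula, $f(Y)$ is a solution if and only if the measure $f''$ is carried by $\{f=0\}$. This means that $f$ is constant, or that
$$f(x)=\lambda_1(b_1-x)^++\lambda_2(x-b_2)^+,\qquad\lambda_1,\lambda_2\geq0,\quad b_1\leq b_2 .$$
Thus $Y^2$, $e^Y$ and $1+|Y|$ are not solutions. They nevertheless satisfy \eqref{master} for some random time $g$, by Theorem \ref{any} with $\zeta_n=Y_{n+1}-Y_n$.

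\subsection{The case of a L\'evy filtration}
Let the canonical process $Y$ of $\mathcal D(\R_+,\R^d)$ be a L\'evy process, with L\'evy measure $\nu$. By the martingale representation theorem \cite[Theorem III.4.34]{JS}, we obtain a jump system by taking $E=\R^d\setminus\{0\}$, $J=\{\Delta Y\neq0\}$, $\xi=\Delta Y$ on $J$, $C_s=s$ and $k_s=\nu$.

1) If $\nu$ has no atoms, the range of $\kappa_s$ is the interval $[0,\kappa_s(E)]$. Hence $X$ is a solution if and only if $dB_s=a_s\,ds$ with
$$a_s\leq\int\widehat X_s(x)\,\nu(dx)\qquad\text{almost everywhere}.$$

2) If $\nu$ is infinite and has no atoms, \emph{$X$ is a solution if and only if $B$ is absolutely continuous.} Indeed, the number of jumps of $X$ of size larger than $\varepsilon$ is a locally bounded process. By \eqref{comp}, for almost all $(s,\omega)$ and all rational $\varepsilon>0$,
$$\nu\{x:\ |\widehat X_s(x)-X_{s-}|>\varepsilon\}<\infty .$$
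Taking $\varepsilon<X_{s-}/2$, we see that $\kappa_s(E)=\infty$ almost everywhere on $\{X_->0\}$, so the inequality in 1) is automatic. This applies to all non-Gaussian stable processes.

3) If $Y$ is a Poisson process of rate $\lambda$, the condition is $a_s\in\{0,\lambda\widehat X_s(1)\}$. For example, $X_t=e^{bt}$ is a solution if and only if $b=0$ or $b=\lambda$. In the second case, $g$ is the time of the last jump of $Y$.

\subsection{The case of discrete time}
Let $(\xi_n)_{n\geq1}$ be the coordinates of $\R^{\mathbb N}$, under any probability, and let $\F_t$ be generated by the variables $\xi_n$, $n\leq t$, and the negligible sets. The extension property follows from Kolmogorov's theorem. We take for $J$ the positive integers, $C_t=\lfloor t\rfloor$, and for $k_n$ the conditional law of $\xi_n$ given $\F_{n-1}$. If $X_t=X_{\lfloor t\rfloor}$, the measure $\kappa_n$ has mass $X_{n-1}+\Delta A_n\geq\Delta B_n$. When the laws $k_n$ have no atoms, it follows that \emph{every} nonnegative submartingale in discrete time is a solution. The discrete-time theorem of \cite{NN3} assumes that $X_{n-1}\Delta A_n=0$ for all $n$.

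\subsection{A space without the extension property}
Let $\Omega=\{1,2,\dots\}$, let $\tau$ be the identity map, and let $\PP[\tau=n]=2^{-n}$. Let $\F_t$ be generated by the events $\{\tau=n\}$, $n\leq t$, and set $X_t=2^{\lfloor t\rfloor\wedge\tau}$. Then $\Delta A_n=2^{n-1}\one_{\tau\geq n}$, and the two sets
$$K_1=\{1,\dots,\tau-1\},\qquad K_2=\{\tau\}$$
are admissible. The first gives a representation, in which $\Q$ is the counting measure and $g=\tau-1$. The second gives none, since assertion (b) of Theorem \ref{stop} fails for $t=0$ and $T=\tau$. Thus, without the extension property, the existence of $\Q$ can depend on the choice of the admissible set, and the stopping condition in Remark \ref{sharp} has to be checked for each of them.

\end{document}
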